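\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,graphicx}

\newcommand{\parr}{\mathbin{\rotatebox[origin=c]{180}{\&}}}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\IK}{\mathtt{IK}_{\omega}}
\newcommand{\IKT}{\mathtt{IKT}_{\omega}}
\newcommand{\dpt}{\mathrm{dp}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Multiplicative quantifiers, replacement, and infinitary cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nicolai, Piazza and Tesi proved that Zardini's logic of multiplicative quantifiers, taken without a truth predicate, admits a rule that cuts infinitely many formulas at once. We give a shorter proof. It rests on one lemma: if each of a family of formulas can be replaced by a given context wherever it is principal, then all of them can be so replaced simultaneously, principal or not. The theorem follows by an ordinary induction on a single formula. The argument needs no ordinal measure on multisets and no lemmas on weakening, inversion or atomic cuts.
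\end{abstract}

\maketitle

\section{Introduction}

It has been known since \cite{Gri82} that na\"ive comprehension is consistent over affine logic with additive quantifiers; see also \cite{Can03}. Zardini \cite{Zar11} proposed a non-contractive theory of truth whose quantifiers are multiplicative instead: $\forall$ is an infinite $\otimes$, and $\exists$ an infinite $\parr$. The theory did not hold up. It conflicts with basic arithmetic \cite{DR18}, its cut-elimination argument has a gap \cite{Fje20}, and its quantifier rules bring back enough contraction to produce a paradox \cite{FO21,Pet23}.

The underlying logic $\IK$ is in better shape. Fjellstad and Olsen \cite{FO21} showed it to be sound for a variant of \L ukasiewicz semantics. Nicolai, Piazza and Tesi \cite[\S4.2]{NPT22} proved that it admits an infinitary cut rule, and theirs is the only proof of this result known to us. Tesi \cite{Tes24} has since given syntactic proofs of cut admissibility for classical and intuitionistic calculi with infinite sequents.

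This paper reproves the theorem of \cite{NPT22}, with no restriction on the cut formulas or the contexts. There are two steps:
\begin{itemize}
\item We prove a replacement lemma by induction on one derivation. Its proof treats all rules alike and does not mention the complexity of formulas.
\item We show, by induction on a formula $A$, that a derivation of $\Delta,\ovl{A}$ allows us to replace $A$ by $\Delta$. This step looks only at the last inference of a derivation.
\end{itemize}
Two ideas are borrowed. Reducing a cut to a principal one by substituting a context for side occurrences is the method of Curry \cite{Cur63} and Belnap \cite{Bel82}; see also \cite{CT06}. Cutting all instances of a quantified formula in one step, and removing the non-principal cut formulas before the principal one, is taken from \cite{NPT22}. What we add is a form of the substitution argument that handles infinitely many formulas at once and, by itself, does the work of all their permutations and auxiliary lemmas.

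Section~\ref{sec:system} presents the calculus. Section~\ref{sec:cut} reviews the earlier argument and then gives the new one, which uses no result from the literature. Section~\ref{sec:end} comments on its scope.

\section{Multiplicative quantifiers and infinite sequents}\label{sec:system}

Formulas are built from the literals $P,\ovl{P}$ of a countable first-order language by $\otimes$, $\parr$, $\forall$ and $\exists$. Negation $\ovl{A}$ is defined by De Morgan duality, so that $\ovl{\ovl{A}}=A$. The \emph{depth} $\dpt(A)$ is the number of connectives and quantifiers in $A$. It is unchanged by negation and by substitution of terms. We fix an enumeration $t_1,t_2,\ldots$ of all terms.

A \emph{sequent} is a countable multiset of formulas, that is, a family $[A_i]_{i\in I}$ with $I$ countable, taken up to renaming of the indices. The indices distinguish the \emph{occurrences} of a formula. Commas and $\biguplus$ denote multiset union.

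\begin{dfn}[$\IK$]
Derivations in $\IK$ are well-founded trees built from the following rules, where $P$ is an atom:
\begin{gather*}
\frac{}{\Gamma,P,\ovl{P}}\;(\mathrm{in})
\qquad\quad
\frac{\Gamma,B_1,B_2}{\Gamma,B_1\parr B_2}\;(\parr)
\qquad\quad
\frac{\Gamma_1,B_1\qquad\Gamma_2,B_2}{\Gamma_1,\Gamma_2,B_1\otimes B_2}\;(\otimes)
\\[2ex]
\frac{\Gamma,B(t_1/x),B(t_2/x),\ldots}{\Gamma,\exists xB}\;(\exists)
\qquad\quad
\frac{\Gamma_1,B(t_1/x)\qquad\Gamma_2,B(t_2/x)\qquad\cdots}{\biguplus_{k\geq 1}\Gamma_k,\forall xB}\;(\forall)
\end{gather*}
Vacuous quantification is allowed. We write $\vdash\Gamma$ when $\Gamma$ has a derivation in $\IK$, which contains no cut rule.
\end{dfn}

In the manner of Tait \cite{Tai68}, we treat connectives and quantifiers together. Formulas $B_1\parr B_2$ and $\exists xB$ are \emph{disjunctive}; formulas $B_1\otimes B_2$ and $\forall xB$ are \emph{conjunctive}. The \emph{components} of such a formula are $B_1,B_2$ in the binary case, and $B_k=B(t_k/x)$ for $k\geq1$ in the quantified case. They have smaller depth than the formula. If $A$ is disjunctive with components $[B_k]_{k\in K}$, then $\ovl{A}$ is conjunctive with components $[\ovl{B_k}]_{k\in K}$, and the rules introducing $A$ and $\ovl{A}$ are
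\begin{equation}\label{eq:rules}
\frac{\Gamma,[B_k]_{k\in K}}{\Gamma,A}
\qquad\text{and}\qquad
\frac{\Theta_k,\ovl{B_k}\quad(k\in K)}{\biguplus_{k\in K}\Theta_k,\ovl{A}}.
\end{equation}

The occurrences displayed in the conclusion of a rule are \emph{principal}. There are two of them, $P$ and $\ovl{P}$, in $(\mathrm{in})$, and one in every other rule. The occurrences in the contexts $\Gamma,\Gamma_k$ are \emph{side} occurrences. Since the contexts are arbitrary, the rules have the following property.
\begin{itemize}
\item[(S)] Take an inference and put sequents in place of any of the side occurrences of its conclusion, making the same changes to the corresponding occurrences in the premises. The result is an inference by the same rule, with the same principal occurrences.
\end{itemize}

The cut rule of \cite{NPT22} is
\[
\frac{\Gamma,[A_i]_{i\in I}\qquad\quad\Delta_i,\ovl{A_i}\quad(i\in I)}{\Gamma,\biguplus_{i\in I}\Delta_i}\;(\mathrm{Cut}),
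\]
with one right premise for each occurrence being cut. Here $I$ is any countable set, and the depths of the $A_i$ may be unbounded. The usual cut rule is the case in which $I$ has one element.

\section{Cut-elimination by replacement}\label{sec:cut}

\subsection{The earlier argument}

A principal cut on a quantified formula gives rise to infinitely many cuts on its instances. Performing them one after another proves nothing, because derivability does not pass to limits. For example, $\exists x\ovl{P}(x),P(t_n),P(t_{n+1}),\ldots$ is derivable for every $n$, while $\exists x\ovl{P}(x)$ is not.

The proof in \cite{NPT22} deals with this by a double transfinite induction, on the ordinal $\sup_i\dpt(A_i)+1$ and on the height of the left premise of $(\mathrm{Cut})$. It relies on the admissibility of weakening, on the invertibility of $(\exists)$, and on a separate induction for cuts on literals. The two quantifiers receive different reductions. For a principal $\forall$, the matching premise is inverted. For a principal $\exists$, one traces the dual formula up to the inference that introduces it, if there is one, cuts there, and rebuilds the derivation below that point. Lemma~\ref{lem:rep} will take the place of all these devices.

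\subsection{Replacing formulas by contexts}

We write $\vdash\Gamma,\underline{A}$ when $\Gamma,A$ has a derivation in whose last inference the displayed occurrence of $A$ is principal.

\begin{dfn}
For a formula $A$ and a sequent $\Delta$, we write $A\rhd\Delta$ if, for every sequent $\Gamma$,
\[
\vdash\Gamma,\underline{A}\qquad\text{implies}\qquad\vdash\Gamma,\Delta .
\]
\end{dfn}

\begin{lemma}[Replacement]\label{lem:rep}
Suppose that $A_i\rhd\Delta_i$ for every $i\in I$. If\/ $\vdash\Gamma,[A_i]_{i\in I}$, then $\vdash\Gamma,\biguplus_{i\in I}\Delta_i$.
\end{lemma}

\begin{proof}
Call the displayed occurrences of the $A_i$ \emph{marked}. To \emph{replace} a marked $A_i$ is to put $\Delta_i$ in its place.

Assume first that no two marked formulas are complementary literals, so that at most one of them is principal in the last inference. We use induction on the derivation, for all $\Gamma$ and all such families at once. In the premises of the last inference, if it has any, mark exactly the side occurrences that are marked in the conclusion. By the induction hypothesis, each premise remains derivable when its marked occurrences are replaced. By (S), the same rule now derives the endsequent with all its marked \emph{side} occurrences replaced. If no principal occurrence is marked, this is the sequent we want. If $A_j$ is marked and principal, we have obtained
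\[
\vdash\Gamma,\textstyle\biguplus_{i\neq j}\Delta_i,\underline{A_j},
\]
and $A_j\rhd\Delta_j$ gives the conclusion.

For an arbitrary family, apply this result twice: first to those $A_i$ that are unnegated atoms, and then to the remaining $A_i$. Neither group contains a pair of complementary literals.
\end{proof}

\subsection{Admissibility of cut}

\begin{lemma}\label{lem:dual}
If\/ $\vdash\Delta,\ovl{A}$, then $A\rhd\Delta$.
\end{lemma}

\begin{proof}
We use induction on $\dpt(A)$. Suppose that $\vdash\Gamma,\underline{A}$; we want $\vdash\Gamma,\Delta$. It is enough to show that $\ovl{A}\rhd\Gamma$, for then Lemma~\ref{lem:rep} turns $\vdash\Delta,\ovl{A}$ into $\vdash\Delta,\Gamma$. So it suffices to prove, for all $\Gamma$ and $\Theta$:
\begin{equation}\label{eq:principal}
\text{if}\quad\vdash\Gamma,\underline{A}\quad\text{and}\quad\vdash\Theta,\underline{\ovl{A}},\quad\text{then}\quad\vdash\Gamma,\Theta .
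\end{equation}

If $A$ is a literal, both last inferences are instances of $(\mathrm{in})$. Then $\Gamma$ contains $\ovl{A}$ and $\Theta$ contains $A$, so $\Gamma,\Theta$ is an instance of $(\mathrm{in})$.

Otherwise, since \eqref{eq:principal} is symmetric in $A$ and $\ovl{A}$, which have the same depth, we may assume that $A$ is disjunctive. The two last inferences are then as in \eqref{eq:rules}, so $\Theta=\biguplus_{k\in K}\Theta_k$, where
\[
\vdash\Gamma,[B_k]_{k\in K}\qquad\text{and}\qquad\vdash\Theta_k,\ovl{B_k}\quad(k\in K).
\]
The induction hypothesis gives $B_k\rhd\Theta_k$ for every $k$, and Lemma~\ref{lem:rep} gives $\vdash\Gamma,\Theta$.
\end{proof}

\begin{thm}\label{thm:cut}
The rule $(\mathrm{Cut})$ is admissible in $\IK$: if\/ $\vdash\Gamma,[A_i]_{i\in I}$ and $\vdash\Delta_i,\ovl{A_i}$ for every $i\in I$, then $\vdash\Gamma,\biguplus_{i\in I}\Delta_i$.
\end{thm}

\begin{proof}
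By Lemma~\ref{lem:dual}, $A_i\rhd\Delta_i$ for every $i$. Apply Lemma~\ref{lem:rep}.
\end{proof}

\begin{cor}
Every sequent derivable in $\IK+(\mathrm{Cut})$ is derivable in $\IK$. In particular, $\IK+(\mathrm{Cut})$ does not derive the empty sequent, nor both a formula and its negation.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:cut}, the sequents derivable in $\IK$ are closed under every rule of $\IK+(\mathrm{Cut})$, so the first claim follows by induction on derivations. No rule of $\IK$ has an empty conclusion, and a cut between $A$ and $\ovl{A}$ would yield the empty sequent.
\end{proof}

\begin{remark}
The two inductions are not nested. Lemma~\ref{lem:rep} is proved once and for all before depth is considered, and its hypothesis concerns each $A_i$ separately. This is why no degree has to be assigned to a multiset of cut formulas, and why the height of a transformed derivation never has to be estimated.
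\end{remark}

\section{Concluding remarks and further work}\label{sec:end}

Since weakening was never used, the same proof applies to the linear calculus whose initial sequents are just $P,\ovl{P}$. It also applies to propositional formulas built from countable tensors and pars, with induction on their well-founded rank in place of depth.

The proof also shows where truth interferes. Zardini's theory $\IKT$ adds rules that infer $\Gamma,\mathrm{T}\ulcorner A\urcorner$ from $\Gamma,A$, and $\Gamma,\ovl{\mathrm{T}}\ulcorner A\urcorner$ from $\Gamma,\ovl{A}$. These have one principal occurrence and satisfy (S), so Lemma~\ref{lem:rep} holds for $\IKT$ as it stands. Hence, even there, $(\mathrm{Cut})$ on a family of formulas is admissible as soon as the usual cut is admissible on each member. What breaks is the induction in Lemma~\ref{lem:dual}, because $A$ need not have smaller depth than $\mathrm{T}\ulcorner A\urcorner$.

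Finally, we have given no bound on the height of the resulting cut-free derivations. It would be useful to extract such bounds from Lemma~\ref{lem:rep} and to compare them with those for calculi with finite sequents.

\end{document}
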